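\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{property}{Property}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{Sum-Product Decoding near Capacity: A Tight Complexity Bound over Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the binary erasure channel (BEC), codes on graphs can approach
capacity with a bounded number of decoding operations per bit. In this
paper it is proved that, for cycle-free sum-product decoding, this
happens over no other binary memoryless symmetric channel. The result
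covers every binary linear code and every graph with binary edges and
component codes of bounded length, including doubly-generalized LDPC
codes. Punctured bits, decision feedback and any schedule based on the
channel reliabilities are allowed. At gap $\varepsilon$ to capacity, a
decoder must spend order $\log\log(1/\varepsilon)$ operations per bit on
messages that carry almost no information. For repetition and single
parity-check nodes the bound is sharp, including its constant. For
instance, over the binary symmetric and Gaussian channels, gap
$\varepsilon$ and bit error probability $\varepsilon$ require
$(1+o(1))\log_2\log_2(1/\varepsilon)$ additions of log-likelihood ratios
per bit, and pruned polar codes attain this number.
\end{abstract}

\section{Introduction}\label{sec:intro}
The graph of a low-density parity-check (LDPC) code \cite{gallager} is
made of repetition codes and single parity-check (SPC) codes. Other
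linear block codes may take their place, on one side of the graph
\cite{tanner} or on both. The second choice gives the doubly-generalized
LDPC (D-GLDPC) codes \cite{wangfossorier}. One may also add punctured
bits, or change the order in which messages are sent. The purpose of all
these options is to come closer to capacity for a given decoding effort.
It is therefore natural to look for limits that none of them can remove.
Paolini, Fossorier and Chiani \cite{pfc} found one such limit over the
BEC: the stability bound on the threshold persists for arbitrary
component codes. Here we study the limit on the decoding effort itself.

Let $C$ be the capacity of a binary memoryless symmetric (BMS) channel.
Khandekar and McEliece \cite{km} asked how the decoding effort per bit
depends on $\varepsilon$ and $\pi$ when the rate is $C-\varepsilon$ and
the error probability is $\pi$. An LDPC code without punctured bits needs
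$\Omega(\log(1/\varepsilon))$ edges per bit \cite{su}. Pfister, Sason and
Urbanke \cite{psu} showed that puncturing removes this obstacle over the
BEC, where their codes approach capacity with bounded total complexity
per bit. This raised the question of whether the same is possible over
other channels.

The size of the graph can indeed be kept bounded, both under
maximum-likelihood decoding \cite{ha} and, with spatial coupling, under
belief propagation \cite{kasai}. Outside the BEC, however, these results
do not bound the number of times an edge is used. The smallest total
effort known is of order $\log\log(1/\varepsilon)$ per bit. It was
obtained by Wang and Duursma \cite{wd} by pruning polar codes
\cite{arikan,ak}, and the leading constant for pruned polar decoding was
computed in \cite{hashemi}. In the other direction, there are lower bounds
on the number of iterations \cite{sw,sg}. They do not bound the total
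effort, since in a serial schedule most nodes are idle most of the time.
We know of no earlier lower bound on the total effort that diverges as
the gap vanishes and allows both puncturing and serial schedules.

In this paper such a bound is proved, and it is shown to be tight. Put
\begin{align}\label{eq:kappa}
\kappa_0=\Pr\{\text{output is not an erasure}\}-C,\qquad
\kappa_1=C-\Pr\{\text{output is noiseless}\}.
\end{align}
Both numbers vanish for the BEC, and both are positive for every other
BMS channel. Consider all binary linear codes, and all cycle-free
sum-product decoders built from repetition and SPC nodes. We show that
for $\pi\le\varepsilon\to0$ the least number of additions of
log-likelihood ratios (LLRs) per code bit is
\begin{align}\label{eq:main}
(\kappa_0+o(1))\log_2\log_2\frac1\varepsilon
+(\kappa_1+o(1))\log_2\log_2\frac1\pi .
\end{align}

The second term is the price of reliability, and its proof is simple.
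The first term is the price of approaching capacity, and it is the main
contribution. It counts only operations on nearly useless messages, so it
remains a lower bound even if all other operations are free. It also
holds for generalized nodes of length at most $D$, with the outer
logarithm taken to base $D$. The matching construction is the pruned
polar code, analyzed so as to separate the two terms.

By cycle-free we mean that messages combined at a node depend on disjoint
sets of channel outputs, apart from bits already decided. This is the
hypothesis under which density evolution is exact, and successive
cancellation satisfies it as well. The schedule may depend on the
reliabilities of the channel outputs, as the peeling decoder over the BEC
does, but not on their signs. We make no claim about decoders outside
this class.

Section~\ref{sec:def} describes the decoders and their cost.
Section~\ref{sec:replace} proves a finite-length inequality, on which the
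first term of \eqref{eq:main} rests. Section~\ref{sec:general} derives the
bound for generalized nodes, and Section~\ref{sec:exact} establishes
\eqref{eq:main}. Section~\ref{sec:conclusion} concludes. The construction
is analyzed in the appendix.

\section{Definitions and Basic Notation}\label{sec:def}
Bits are written as $\pm1$, logarithms are to base 2 unless another base
is shown, and $h$ is the binary entropy function. A BMS channel is a
mixture of binary symmetric channels (BSCs) \cite{mct}. For the $i$-th
code bit $x_i$, the receiver observes a \emph{reliability}
$\theta_i\in[0,1]$ and the sign $y_i=x_ie_i$. The pairs $(\theta_i,e_i)$
are i.i.d., with $\E[e_i\mid\theta_i]=\theta_i$. The output is an erasure
if $\theta_i=0$ and is noiseless if $\theta_i=1$. The capacity is
$C=\E\,c(\theta_i)$, where
\begin{align}\label{eq:c}
c(u)=1-h\Big(\frac{1-u}{2}\Big),\qquad \frac{u^2}{2}\le c(u)\le u^2 .
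\end{align}

Let $\cC$ be a binary linear $(n,k)$ code. For $a\in\mathbb{F}_2^n$ we
write $\bx^a=\prod_{i:a_i=1}x_i$. A \emph{bit of $\cC$} is a function on
$\cC$ of the form $\ell(\bx)=\bx^a$. We say that $a$ \emph{represents}
$\ell$. Two vectors represent the same bit if and only if their sum lies
in the dual code $\cC^\perp$, so the bits form a space of dimension $k$.

For a linear code $\cK$ with coordinates $0,1,\dots,d$, the maximum a
posteriori (MAP) rule for coordinate $0$ is
\begin{align}\label{eq:F}
F_\cK(m_1,\dots,m_d)=
\frac{\sum_{\mathbf{b}\in\cK}b_0\prod_{j=1}^d(1+m_jb_j)}
     {\sum_{\mathbf{b}\in\cK}\prod_{j=1}^d(1+m_jb_j)},
\end{align}
with $0/0=0$. Here $m_j\in[-1,1]$ stands for the LLR
$2\tanh^{-1}m_j$. By linearity,
\begin{align}\label{eq:covariance}
F_\cK(b_1m_1,\dots,b_dm_d)=b_0\,F_\cK(m_1,\dots,m_d)
\qquad\text{for all }\mathbf{b}\in\cK .
\end{align}

\medskip
\begin{definition}\label{def:decoder}
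A \emph{cycle-free sum-product decoder} for $\cC$ is a finite list of
messages. The list may be any measurable function of
$\bth=(\theta_1,\dots,\theta_n)$. Message $r$ has a target bit $\ell_r$,
a value $m_r\in[-1,1]$ and a support $S_r\subseteq\{1,\dots,n\}$, and is
of one of three kinds.
\begin{enumerate}
\item A \emph{channel message} has target $x_i$, value $\theta_iy_i$ and
support $\{i\}$.
\item A \emph{node message} has as inputs $d\ge0$ earlier messages with
pairwise disjoint supports. If they have targets $\ell_1,\dots,\ell_d$,
it uses a linear \emph{component code} $\cK$ that contains
$(\ell_r(\bx),\ell_1(\bx),\dots,\ell_d(\bx))$ for every $\bx\in\cC$. Its
value is \eqref{eq:F}, and its support is the union of the input supports.
\item A \emph{decision} has one earlier message as input, and the same
target. Its value is the sign of the input, with ties broken at random.
Its support is empty.
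\end{enumerate}
There are at most $n$ decisions, and their targets determine the codeword.
\end{definition}
\medskip

A message may be used any number of times, and no graph is prescribed.

\medskip
\begin{example}
Definition~\ref{def:decoder} includes belief propagation on LDPC,
D-GLDPC, repeat-accumulate, multi-edge type and spatially coupled graphs,
under any fixed schedule, when the girth is large enough. It also
includes the peeling decoder over the BEC on an arbitrary graph, and
successive cancellation decoding of polar codes.
\end{example}
\medskip

We analyze the \emph{genie-aided run}, in which each decision is replaced
with the true value of its target before it is used. Fix $\bth$. In this
run let $g_r=m_r\,\ell_r(\bx)$. By \eqref{eq:covariance}, a node message
satisfies $g_r=F_\cK(g_1,\dots,g_d)$. Hence $g_r$ is a function of
$(e_i)_{i\in S_r}$ alone, and the variables $g_j$ at the inputs of a node
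are independent. Each node thus performs exact MAP decoding of $\cK$ over
independent BMS channels, and by induction every message is the posterior
mean at the output of a BMS channel. In other words,
$\E[g_r\mid |g_r|]=g_r^2$. We call
\begin{align}\label{eq:strength}
s_r=\E\,g_r^2=\E\,g_r
\end{align}
the \emph{strength} of the message. By \eqref{eq:c}, the associated
channel has capacity at most $s_r$. For a decision $r$, let $p_r$ be its
error probability before the genie corrects it. Both $s_r$ and $p_r$
depend on $\bth$.

\medskip
\begin{definition}
A code and a decoder form an \emph{$(\varepsilon,\pi)$-scheme} if
$k/n\ge C-\varepsilon$ and $\frac1n\E\sum_r p_r\le\pi$, where the sum is
over the decisions.
\end{definition}
\medskip

If the $n$ code bits are decided at the end, the second condition says
that the bit error probability is at most $\pi$. With decision feedback,
it holds whenever all decisions are correct with probability at least
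$1-\pi$.

\medskip
\begin{definition}\label{def:cost}
Order the inputs of a node message so that $s_1\ge\dots\ge s_d$. Input
$j$ is \emph{redundant} if coordinate $j$ of $\cK$ is determined by
coordinates $1,\dots,j-1$, and \emph{basic} otherwise. Each redundant
input counts as one \emph{comparison}, of strength $s_j$. The decoder has
\emph{order} $D\ge2$ if, in every component code, every minimal linearly
dependent set of input coordinates has at most $D$ elements.
\end{definition}
\medskip

\begin{example}
A repetition node with $d\ge1$ inputs makes $d-1$ comparisons, which are
its $d-1$ additions of LLRs. An SPC node makes none. Both are allowed in
a decoder of order 2, whatever their length. A generalized node with
$d\le D$ inputs makes at most $d$ comparisons and is allowed in a decoder
of order $D$.
\end{example}
\medskip

Only comparisons are charged in the lower bounds. SPC nodes, decisions,
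memory and the computation of the schedule are free. Throughout the paper
$0<\pi\le\varepsilon$, and
\[
L=\log\frac1\varepsilon,\qquad M=\log\frac1\pi .
\]
A comparison is \emph{weak} if its strength is less than $1/L$. We denote
by $A$ and $A_{\rm w}$ the expected numbers of comparisons and of weak
comparisons, divided by $n$. The symbol $o(1)$ refers to
$\varepsilon\to0$ for a fixed channel and a fixed $D$. It is uniform in
$\pi$, in $n$, and in the code and the decoder.

\section{Replacing Weak Messages with Side Information}\label{sec:replace}
A comparison evaluates one parity check of the code. If its inputs are
strong, the outcome is partly predictable, and a predictable parity check
wastes rate. This observation underlies the bounds on parity-check density
in \cite{gallager,bklm,su}. It does not suffice here, because the check
may be a linear combination of checks evaluated earlier at much weaker
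comparisons, and then nothing is wasted.

We get around this by removing the weaker comparisons. Each of them is
replaced with a fresh noisy observation. This supplies very little
information and leaves the law of every message unchanged.

\medskip
\begin{theorem}\label{th:band}
Fix $\bth$, an $(n,k)$ code and a decoder of order $D$. Let
\[
\Gamma=\sum_{i=1}^n c(\theta_i)-k+\sum_r h(p_r),
\]
where the last sum is over the decisions. Let $N(\tau,\delta)$ be the
number of comparisons with strength in $[\tau,\delta)$, and let $n_\delta$
be the number of positions with $\theta_i^2\ge\delta$. Then $\Gamma\ge0$,
and for $0\le\tau<\delta\le1$,
\begin{align}\label{eq:band}
N(\tau,\delta)\ \ge\ n_\delta-k-
\frac{2}{\delta^{D}}\big(\Gamma+\tau N(0,\tau)\big).
\end{align}
\end{theorem}
\begin{IEEEproof}
[\emph{Representatives}] We choose, in the order of the list, a vector
$a_r$ that represents $\ell_r$. A channel message takes the unit vector
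of its position, and a decision takes the vector of its input.

Consider a node message $r$. The basic input coordinates of $\cK$ take
all possible values. For each redundant input $j$ there is a unique set
$B_j$ of basic inputs preceding $j$ such that $b_j=\prod_{i\in B_j}b_i$ on
$\cK$. The set $B_j\cup\{j\}$ is minimal dependent. Therefore
\begin{align}\label{eq:check}
v_j:=a_j+\sum_{i\in B_j}a_i\in\cC^\perp,\qquad
s_j\prod_{i\in B_j}s_i\ge s_j^{D}.
\end{align}
If coordinate $0$ is determined by the inputs, then
$b_0=\prod_{i\in B_0}b_i$ for a set $B_0$ of basic inputs, and we put
$a_r=\sum_{i\in B_0}a_i$. Otherwise we let $a_r$ be any representative of
$\ell_r$.

Write $\xi_r=\be^{a_r}$, where $\be$ is the noise vector. At a node, put
$\xi'_j=\xi_j$ for basic $j$ and $\xi'_j=\prod_{i\in B_j}\xi_i$ for
redundant $j$. Whether or not coordinate $0$ is determined,
\begin{align}\label{eq:inK}
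(\xi_r,\xi'_1,\dots,\xi'_d)\in\cK .
\end{align}

[\emph{An auxiliary experiment}] An observer goes through the list. It
receives reports about $\be$, and from them it computes a number $\mu_r$
for each message. For the channel message at position $i$ it sets
$\mu_r=\theta_i$. For a decision it is told $\xi_r$, and sets
$\mu_r=\xi_r$. For a node message it sets
$\mu_r=F_\cK(\mu'_1,\dots,\mu'_d)$, where $\mu'_j$ is obtained as follows.
\begin{itemize}
\item If $j$ is basic, then $\mu'_j=\mu_j$.
\item If $j$ is redundant and $s_j\ge\tau$, the observer is told the
\emph{syndrome bit} $\be^{v_j}=\xi_j\xi'_j$, and sets
$\mu'_j=\be^{v_j}\mu_j$.
\item If $j$ is redundant and $s_j<\tau$, the observer is told the
\emph{side information} $\mu'_j=\gamma_j\xi'_j$. Here $\gamma_j$ is a
fresh independent variable with the law of $g_j$.
\end{itemize}

Let $\tilde g_r=\mu_r\xi_r$. We claim that $\tilde g_r$ has the law of
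$g_r$, and that the variables $\tilde g_j$ at the inputs of any node are
independent. For channel messages and decisions, $\tilde g_r=g_r$. For a
node message, \eqref{eq:covariance} and \eqref{eq:inK} give
\[
\tilde g_r=F_\cK(\mu'_1\xi'_1,\dots,\mu'_d\xi'_d),
\]
and $\mu'_j\xi'_j$ is either $\tilde g_j$ or $\gamma_j$. Thus $\tilde g_r$
is a function of $(e_i)_{i\in S_r}$ and of fresh variables drawn at node
messages $r'$ with $S_{r'}\subseteq S_r$. If $S_{r'}$ is empty, the
variables $g_j$ at the inputs of $r'$ are constant, and so are their fresh
copies. It follows that messages with disjoint supports depend on disjoint
families of independent variables. This proves the independence, and the
equality of laws follows by induction.

[\emph{Information received}] Let $\mathcal{R}$ be the sequence of all
reports. We bound $I(\be;\mathcal{R})$ by the chain rule, one report at a
time.

A piece of side information is a function of $\be$ sent through an
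independent channel of capacity at most $s_j<\tau$. These reports
contribute at most $\tau N(0,\tau)$ in total.

At a decision $r$ with input $j$, the sign of $\mu_j$ predicts
$\xi_r=\xi_j$ with error probability $p_r$, by the claim. By Fano's
inequality this report contributes at most $h(p_r)$.

Call a reported syndrome bit \emph{new} if $v_j$ is not in the span of the
checks reported before it. The other syndrome bits contribute nothing. For
a new one, the observer already knows $w=\mu_j\prod_{i\in B_j}\mu_i$. By
the claim and \eqref{eq:strength},
\[
\E[\be^{v_j}w]=\E[w^2]=s_j\prod_{i\in B_j}s_i .
\]
Let $u$ be the conditional mean of $\be^{v_j}$ given the earlier reports.
Since $\E[uw]=\E[w^2]$, the Cauchy--Schwarz inequality and
\eqref{eq:check} give $\E u^2\ge\E w^2\ge s_j^D$. By \eqref{eq:c}, the
report contributes at most $1-\E\,c(|u|)\le1-s_j^D/2$.

Which syndrome bits are new does not depend on $\be$. If there are $q$ of
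them, then
\begin{align}\label{eq:upper}
I(\be;\mathcal{R})\le q-\frac12\sum_{\rm new}s_j^D+\tau N(0,\tau)
+\sum_r h(p_r).
\end{align}

[\emph{Information needed}] The decided bits determine the codeword, so
$k$ of their representatives are linearly independent modulo $\cC^\perp$.
Together with the $q$ new checks, which lie in $\cC^\perp$, they give
$k+q$ independent parities of $\be$, all determined by $\mathcal{R}$.
Choose a set $\mathcal{I}$ of $k+q$ positions on which the matrix of these
parities is invertible. Given the noise outside $\mathcal{I}$, the
parities determine the noise in $\mathcal{I}$. Their joint entropy is
therefore at least that of the noise in $\mathcal{I}$, and
\begin{align}\label{eq:lower}
I(\be;\mathcal{R})\ge k+q-\sum_{i\in\mathcal{I}}c(\theta_i).
\end{align}

From \eqref{eq:upper} and \eqref{eq:lower},
\[
\frac12\sum_{\rm new}s_j^D+\sum_{i\notin\mathcal{I}}c(\theta_i)
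\le\Gamma+\tau N(0,\tau).
\]
The choice $\tau=0$ shows that $\Gamma\ge0$. In general, at least
$q-N(\tau,\delta)$ new syndrome bits have $s_j\ge\delta$. Also, at least
$n_\delta-k-q$ positions outside $\mathcal{I}$ have
$c(\theta_i)\ge\delta/2\ge\delta^D/2$. The left-hand side is thus at least
$\frac12\delta^D(n_\delta-k-N(\tau,\delta))$, which proves
\eqref{eq:band}.
\end{IEEEproof}

\section{Complexity Bound for Generalized Nodes}\label{sec:general}
Close to capacity $\Gamma/n$ is small, while $n_\delta-k$ is about
$\kappa_0n$ for small $\delta$. Theorem~\ref{th:band} then forces about
$\kappa_0n$ comparisons to have strength between roughly $\delta^D$ and
$\delta$. It remains to count how many disjoint ranges of this form there
are.

\medskip
\begin{theorem}[Price of approaching capacity]\label{th:weak}
Over any BMS channel, every $(\varepsilon,\pi)$-scheme whose decoder has
order $D$ satisfies
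\begin{align}\label{eq:weak}
A_{\rm w}\ge(\kappa_0-o(1))\,\log_D\log\frac1\varepsilon .
\end{align}
\end{theorem}
\begin{IEEEproof}
We may assume $A_{\rm w}\le\log L$, as otherwise there is nothing to
prove. There are at most $n$ decisions, so the concavity of $h$ gives
$\E\sum_rh(p_r)\le n\,h(\pi)$. Together with $\Gamma\ge0$, this yields
\begin{align}\label{eq:fano}
\frac kn\le C+h(\pi),\qquad \frac{\E\,\Gamma}{n}\le\varepsilon+h(\varepsilon).
\end{align}

Put $\delta_0=1/L$ and $\delta_{j+1}=\delta_j^D/L$, so that
$\delta_j\ge L^{-2D^j}$. Let $J$ be the number of integers $j\ge0$ with
$4D^{j+1}\log L\le L$. Then $J=(1-o(1))\log_DL$, and
$\delta_j^D\ge2^{-L/2}=\sqrt\varepsilon$ for $j<J$.

Apply \eqref{eq:band} with $\tau=\delta_{j+1}$ and $\delta=\delta_j$, and
average over $\bth$. All comparisons counted by $N(0,\tau)$ are weak.
Hence, for $j<J$,
\[
\frac{\E\,N(\delta_{j+1},\delta_j)}{n}\ \ge\
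\Pr\Big\{\theta_1^2\ge\frac1L\Big\}-C-h(\varepsilon)
-\frac{2(\varepsilon+h(\varepsilon))}{\sqrt\varepsilon}
-\frac{2\log L}{L}.
\]
The right-hand side is $\kappa_0-o(1)$ and does not depend on $j$. The $J$
ranges are disjoint and lie below $1/L$. Summing over them gives
\eqref{eq:weak}.
\end{IEEEproof}
\medskip

We now state the consequence for iterative decoding. Consider a code
defined by a graph with one bit on each edge and a linear component code
at each node. Punctured bits and redundant constraints are allowed. The
length of a node counts both its edges and its code bits. For example, a
D-GLDPC variable node with generator matrix $\mathbf{G}$ has the component
code generated by $[\mathbf{G}\,|\,\mathbf{I}]$, as in \cite{pfc}.

Fix a schedule, possibly depending on $\bth$, for which the computation
graph of every message and of every final estimate is a tree. Call a
message-passing decoder \emph{symmetric} if its error probability on such
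a tree is the same for all codewords of the tree code. The usual decoders,
such as min-sum and quantized belief propagation, are symmetric
\cite{mct}.

\medskip
\begin{corollary}[Complexity bound for D-GLDPC codes]\label{cor:dgldpc}
Suppose that all nodes have length at most $D$. If a symmetric
message-passing decoder has bit error probability at most $\varepsilon$ at
a rate of at least $C-\varepsilon$, then on average it sends at least
\[
\frac{\kappa_0-o(1)}{D}\,\log_D\log\frac1\varepsilon
\]
messages per code bit. This number is unbounded unless the channel is a
BEC.
\end{corollary}
\begin{IEEEproof}
Choose a linear map that extends each codeword to a valid configuration of
the graph. Every edge then carries a bit of $\cC$. Replace the decoder
with the sum-product decoder that follows the same schedule. The latter is
the MAP decoder of each tree code, so the bit error probability does not
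increase. We obtain an $(\varepsilon,\varepsilon)$-scheme of order $D$.
Each message, and each of the $n$ final estimates, takes at most $D$
comparisons. The statement follows from Theorem~\ref{th:weak}.
\end{IEEEproof}

\section{Exact Complexity for Repetition and SPC Nodes}\label{sec:exact}
Call a decoder \emph{elementary} if its component codes are repetition and
SPC codes of length at most 3. Its comparisons are exactly its additions
of two LLRs. Longer repetition and SPC nodes can be broken into elementary
ones without changing $A$.

We first bound the number of additions needed to make the decisions
reliable. Weak additions contribute almost nothing to this task, so the
result can be added to \eqref{eq:weak}.

\medskip
\begin{theorem}[Price of reliability]\label{th:strong}
Every $(\varepsilon,\pi)$-scheme with an elementary decoder and
$A<\infty$ satisfies
\begin{align}\label{eq:strong}
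A-\Big(1-\frac2L\Big)A_{\rm w}\ \ge\ (\kappa_1-o(1))\log\log\frac1\pi .
\end{align}
\end{theorem}
\begin{IEEEproof}
Fix $\bth$. Let $z_r=\E\sqrt{1-g_r^2}$ be the Bhattacharyya parameter of
message $r$, and put $\lambda_r=\log(1/z_r)\in[0,\infty]$. An addition has
$\lambda_r=\lambda_1+\lambda_2$ \cite{mct}. An SPC node with two inputs
has $g_r=g_1g_2$, and so $\lambda_r\le\min(\lambda_1,\lambda_2)$.

Let $\log\log L\le t\le\log(M/4)$. Go through the list, and keep track of
the space spanned by the targets of the messages with $\lambda_r\ge2^t$.
Decisions have $\lambda_r=\infty$, so the final dimension is $k$.
Constants, copies and SPC nodes never enlarge this space. The dimension
can grow, by one at a time, in three ways.

First, a channel message may have $\lambda_r\ge2^t$, which implies
$\sqrt{1-\theta_i^2}\le1/L$. The expected number of such positions is
$n(\Pr\{\theta_1=1\}+o(1))$.

Second, a decision $r$ may have an input $j$ with $\lambda_j<2^t$, so that
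$z_j>\pi^{1/4}$. Since $z_j\le2\sqrt{p_r}$, it has $p_r>\sqrt\pi/4$. The
expected number of such decisions is at most $4n\sqrt\pi$.

Third, an addition may satisfy
\begin{align}\label{eq:cross}
\max(\lambda_1,\lambda_2)<2^t\le\lambda_1+\lambda_2 .
\end{align}
Since $k\ge n(C-\varepsilon)$, the expected number of such additions is at
least $n(\kappa_1-o(1))$, for every $t$ in the range.

For a given addition, the values of $t$ that satisfy \eqref{eq:cross} form
an interval of length at most 1. If the addition is weak, then
$z_2\ge1-s_2>1-1/L$, so that $\lambda_2\le2/L$. As $t\ge1$, the length is
then at most $2/L$. The range of $t$ has length $(1-o(1))\log M$.
Integrating over it gives
$(A-A_{\rm w})+\frac2LA_{\rm w}\ge(\kappa_1-o(1))\log M$.
\end{IEEEproof}
\medskip

Theorem~\ref{th:strong} and Theorem~\ref{th:weak} with $D=2$ give the
lower bound in \eqref{eq:main}. The appendix shows that one family of
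pruned polar codes meets both bounds. This proves the following theorem.

\medskip
\begin{theorem}[Complexity of sum-product decoding]\label{th:main}
Over any BMS channel, take infima over all $(\varepsilon,\pi)$-schemes
with elementary decoders, of any length. As $\varepsilon\to0$, uniformly
in $0<\pi\le\varepsilon$,
\begin{align*}
\inf A_{\rm w}&=(\kappa_0+o(1))\log\log\frac1\varepsilon,\\
\inf A&=(\kappa_0+o(1))\log\log\frac1\varepsilon
+(\kappa_1+o(1))\log\log\frac1\pi .
\end{align*}
\end{theorem}

\medskip
\begin{property}
For $\pi=\varepsilon$ the constant is
$\kappa_0+\kappa_1=\Pr\{0<\theta_1<1\}$. Over a BSC with $0<C<1$, and over
the binary-input Gaussian channel, the least number of additions per bit
is therefore $(1+o(1))\log\log(1/\varepsilon)$ at every noise level.
\end{property}

\medskip
\begin{property}
Suppose that the channel is not a BEC. By Theorem~\ref{th:weak}, schemes
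of a fixed order with bounded $A$ and vanishing error probability have
rates bounded away from $C$. Over the BEC a bounded total number of
operations per bit suffices \cite{psu}. In this sense the BEC is
characterized by the existence of capacity-approaching schemes of bounded
complexity.
\end{property}

\medskip
\begin{property}
The bound \eqref{eq:weak} is not avoided by leaving the residual errors to
an outer code that works a constant factor away from its own Shannon
limit. Suppose that the inner scheme has error probability $\pi'\le1/2$,
and that the outer code has redundancy at least $(1+\eta)\,n\,h(\pi')$ for
a fixed $\eta>0$. If the overall rate is at least $C-\varepsilon$, the
first inequality of \eqref{eq:fano}, applied with $\pi'$, gives
$h(\pi')\le\varepsilon/\eta$. Then $\pi'\le\varepsilon$ for small
$\varepsilon$, and Theorem~\ref{th:weak} applies to the inner scheme,
however the outer code is decoded.
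\end{property}

\section{Conclusion}\label{sec:conclusion}
A lower bound has been proved on the effort of cycle-free sum-product
decoding, valid for all binary linear codes. Over every BMS channel other
than the BEC, the effort per bit must grow at least as
$\log\log(1/\varepsilon)$ when the gap $\varepsilon$ to capacity vanishes.
Generalized nodes of bounded length, puncturing, spatial coupling and
scheduling cannot lower this order. For repetition and SPC nodes, the
number of additions made by pruned polar decoding is optimal up to a
factor $1+o(1)$.

Three cases remain open. They are schedules that react to the signs of the
channel outputs, messages about several bits at once (such as the states
of a large trellis), and decoders that combine dependent messages.

\appendices
\section{Pruned Polar Codes}
We prove the upper bounds in Theorem~\ref{th:main}. The codes are those of
\cite{ak,wd}, and the count of levels parallels \cite{hashemi}. In
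addition, we skip the additions made trivial by erased or noiseless
outputs, and we treat $\varepsilon$ and $\pi$ separately.

\subsection{The Polarization Process}
Apply the two polar transforms to the channel in a uniformly random order.
Let $C_j$ and $Z_j$ be the capacity and the Bhattacharyya parameter after
$j$ steps, and put $\bar Z_j=\sqrt{1-Z_j^2}$. We use the following facts
from \cite{arikan,ku}. The process $C_j$ is a martingale, $Z_j$ is a
supermartingale, and $1-Z_j\le C_j\le\bar Z_j$. The two transforms satisfy
\[
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z .
\]
It follows that $\bar Z^-\le\bar Z^2$ and $\bar Z^+\le2\bar Z$.

Let $\Lambda_j=-\log\min(Z_j,\bar Z_j)$, which is at least $1/2$. Call a
step a \emph{head} if it is the plus step when $Z_j\le\bar Z_j$, or the
minus step otherwise. The steps then form a sequence of independent fair
coin tosses. A head gives $\Lambda_{j+1}\ge2\Lambda_j$, and a tail gives
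$\Lambda_{j+1}\ge\Lambda_j-1$.

\medskip
\begin{lemma}\label{lem:time}
Let $1/2\le\alpha\le\beta$ and $\Lambda_0\ge\alpha$, and let $T_\beta$ be
the first time at which $\Lambda_j\ge\beta$. Then, as $\beta\to\infty$,
\[
\E\max\{T_\beta-2\log(\beta/\alpha),\,0\}=o(\log\beta),
\]
uniformly in $\alpha$ and in the initial channel.
\end{lemma}
\begin{IEEEproof}
Let $t_i$ be the number of tails between the $i$-th and the $(i+1)$-th
head, for $i\ge0$. Call the sequence of tosses good if
$\sum_it_i2^{-i}\le1/4$. Requiring $t_0=\dots=t_3=0$ and applying Markov's
inequality to the rest of the sum shows that this has probability at least
$1/32$. By ergodicity, there is almost surely a first time $T_*$ at which
the remaining sequence is good. The law of $T_*$ is fixed.

We have
$\Lambda_{T_*}\ge\max\{\alpha-T_*,1/2\}\ge\alpha/(2T_*+1)$. After $i$
further heads, the process is at least
$2^i(\Lambda_{T_*}-1/4)\ge2^{i-1}\Lambda_{T_*}$. Hence it has reached
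$\beta$ once the total number of heads is at least
\[
\log(\beta/\alpha)+T_*+\log(4T_*+2).
\]
By the law of large numbers,
$\max\{T_\beta-2\log(\beta/\alpha),0\}/\log\beta$ tends to zero in
probability, uniformly. In particular, for large $\beta$ we have
$\Pr\{T_\beta>3\log\beta\}\le1/2$ from every initial channel. Repeating
this bound shows that $T_\beta/\log\beta$ has a geometric tail, uniformly.
The convergence therefore holds in mean.
\end{IEEEproof}

\subsection{Code and Decoder}
Put $\varepsilon'=\varepsilon/200$. The first stage of the process ends at
the first time $T$ at which $\min(Z_T,\bar Z_T)\le\varepsilon'$. Let $G$ be
the event $Z_T\le\varepsilon'$. On $G$ a second stage follows, which ends
as soon as $Z_j\le\pi$ or $Z_j>1/100$. By Lemma~\ref{lem:time} both stages
end almost surely. We cut the process off at a depth $m$ that is exceeded
with probability at most $\varepsilon'$, and take $n=2^m$.

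The stopped process defines a finite binary tree. A vertex at depth $j$ is
assigned a code of length $2^{m-j}$. A leaf with $Z_j\le\pi$ takes the code
of rate one, and every other leaf takes the code of rate zero. An internal
vertex takes the words $(\mathbf{u}\mathbf{v},\mathbf{v})$, where
$\mathbf{u}$ and $\mathbf{v}$ belong to the codes of its minus and plus
children and the product is componentwise.

The decoder is successive cancellation. At an internal vertex it forms
messages for $\mathbf{u}$ with SPC nodes, decodes the minus child, and
recovers $\mathbf{u}$ from the decisions with SPC nodes. It then forms
each message for $\mathbf{v}$ with one SPC node and one addition, and
decodes the plus child. The messages passed to a vertex have disjoint
supports, so this is an elementary decoder. In the genie-aided run, each
of them is the output of the polarized channel of that vertex.

Every decision has average error probability at most $\pi$. Since
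$C=\E\,C_T$, we have $\Pr(G)\ge C-2\varepsilon'$. Since $Z_j$ is a
supermartingale, the second stage ends above $1/100$ with probability at
most $100\varepsilon'$. The rate is thus at least $C-103\varepsilon'$, and
we have an $(\varepsilon,\pi)$-scheme.

\subsection{Number of Additions}
Give each channel message the type \emph{erased}, \emph{soft} or
\emph{known}, according to whether $\theta_i=0$, $0<\theta_i<1$ or
$\theta_i=1$. Order the types in this way. A pair of messages passes its
smaller type to the minus child and its larger type to the plus child. In
the genie-aided run an erased message has value 0, and a known message has
the true value of its target. An addition is therefore needed only if both
inputs are soft. Otherwise one input is copied. This choice depends on
$\bth$ alone.

Let $\zeta_j$ and $\omega_j$ be the probabilities that a message at the
vertex reached after $j$ steps is soft and known, respectively. Each step
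permutes the two types in a pair, so both are martingales. Moreover,
$\zeta_0=\kappa_0+\kappa_1$ and $C-\omega_0=\kappa_1$. The expected number
of additions per bit in the first stage is at most
\begin{align}\label{eq:stage1}
\frac12\,\E\sum_{j<T}\zeta_j=\frac12\,\E[T\zeta_T]
\le(\kappa_0+\kappa_1+o(1))\log L,
\end{align}
by Lemma~\ref{lem:time} with $\alpha=1/2$ and
$\beta=\log(1/\varepsilon')$.

Apply the same argument to the second stage, conditionally on the first,
with $\alpha=L$ and $\beta=M$. It bounds the expected number of further
additions per bit by
\[
\E[\zeta_T\mathbf{1}_G]\,\log(M/L)+o(\log M).
\]
We always have $\omega_T\le C_T$, and on $G$ we have
$\zeta_T\le1-\omega_T\le C_T-\omega_T+\varepsilon'$. Hence
$\E[\zeta_T\mathbf{1}_G]\le\kappa_1+\varepsilon'$. Adding the two stages
gives
\[
A\le\kappa_0\log L+\kappa_1\log M+o(\log M),
\]
which is the second upper bound in Theorem~\ref{th:main}. By
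Lemma~\ref{lem:time}, the number of messages of all kinds is $O(\log M)$
per bit.

It remains to count the weak additions. Stop after the first stage, and
give rate one to the leaves in $G$. This yields an
$(\varepsilon,\varepsilon)$-scheme with the same first-stage additions. By
\eqref{eq:stage1} and Theorem~\ref{th:strong}, at most
$(\kappa_0+o(1))\log L$ of them per bit are weak.

In the second stage, a message of strength less than $1/L$ has
$z_r\ge1/2$. The average of $z_r$ over $\bth$ is $Z_j$, so this happens
with probability at most $2Z_j$. While $Z_j\le1/100$,
\[
\E\big[\sqrt{Z_{j+1}}\,\big|\,\text{first $j$ steps}\big]
\le\tfrac12\big(\sqrt2+\tfrac1{10}\big)\sqrt{Z_j}\le0.8\sqrt{Z_j}.
\]
The expected sum of $2Z_j$ over the second stage is therefore at most
$10\sqrt{\varepsilon'}$, and this bounds the number of weak additions per
bit in that stage. Thus $A_{\rm w}\le(\kappa_0+o(1))\log L$ for every
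$\pi$, which completes the proof of Theorem~\ref{th:main}.

\end{document}
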